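\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\calL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf A Simpler Proof of the List-Decoding Bound\\ for Fourier-Sparse Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a function on $\F_2^n$ \emph{$k$-Fourier-sparse} when it is a linear combination of at most $k$ characters. Haviv and Regev showed that a Hamming ball of radius $d$ contains at most $2^{O(ndk\log k/2^n)}$ Boolean functions of this kind. We give a simpler proof, whose only tools are Markov's inequality, the union bound, and the fact that a nontrivial character has mean zero. The proof also shows that the factor $\log k$ can be replaced by $\log(2/\delta)$, where $\delta=d/2^n$.
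\end{abstract}

\section{Introduction}

Every real function on the hypercube $\F_2^n$ has a unique expansion
\[
g=\sum_{\alpha\in\F_2^n}\hat g(\alpha)\cdot\chi_\alpha
\]
in the characters $\chi_\alpha(x)=(-1)^{\langle\alpha,x\rangle}$. The number of terms is a natural measure of the complexity of $g$, and $g$ is called \emph{$k$-Fourier-sparse} when at most $k$ of them are nonzero. Such functions have long been studied in learning theory, following Goldreich and Levin~\cite{GL89} and Kushilevitz and Mansour~\cite{KM93}, and in property testing, following Gopalan, O'Donnell, Servedio, Shpilka, and Wimmer~\cite{GOSSW11}.

The truth tables of the $k$-Fourier-sparse Boolean functions form a non-linear code, and Haviv and Regev~\cite{HR15} bounded the number of its codewords in a Hamming ball. They deduced that $O(nk\log k)$ random samples identify a codeword. This led them to a tester for the Booleanity of $k$-Fourier-sparse functions with $O(k\log^2k)$ queries, improving on Gur and Tamuz~\cite{GT13}. For constant success probability, Ye~\cite{Ye26} has since derived the tight sample complexity $\Theta(nk)$, using a recovery theorem of Cand\`es and Plan~\cite{CP11}. The present paper concerns the list-decoding bound itself.

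\subsection{Our Results}

\paragraph{List-decoding size.}
Our main contribution is a short, self-contained proof of the following theorem. As usual, a bound involving $\log k$ is understood to be for $k\ge2$.

\begin{theorem}[Haviv and Regev~\cite{HR15}]\label{thm:main}
Let $f:\F_2^n\to\R$ and $d\ge0$. At most $2^{O(ndk\log k/2^n)}$ Boolean functions are $k$-Fourier-sparse and lie within distance $d$ of $f$.
\end{theorem}

\paragraph{A sharper bound for large distances.}
Changing only the last line of the proof gives the following.

\begin{theorem}\label{thm:sharp}
Let $f:\F_2^n\to\R$ and $0<\delta\le1$. At most $2^{O(nk\delta\log(2/\delta))}$ Boolean functions are $k$-Fourier-sparse and lie within distance $\delta\cdot2^n$ of $f$.
\end{theorem}

The two bounds agree at $\delta=\Theta(1/k)$, where indicators of subspaces show that they are tight for $k<2^{0.9n}$~\cite{HR15}. The second exponent is asymptotically smaller when $\delta=k^{-o(1)}$. At $\delta=1$ it recovers the bound $2^{O(nk)}$ on the size of the whole code.

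\subsection{Overview of the Proof}

Let $g$ be a $k$-Fourier-sparse Boolean function that differs from $f$ on at most a $\delta$ fraction of the inputs, and restrict it to a random affine subspace with $O(k)$ points. For any given $\alpha$, the average of $g\cdot\chi_\alpha$ over the subspace is likely to be \emph{exactly} $\hat g(\alpha)$. The restriction is also likely to differ from that of $f$ in only $O(\delta k)$ places, each of which takes $O(\log k)$ bits to name. A majority vote over $n+2$ subspaces gives all $2^n$ Fourier coefficients, so $O(n\delta k\log k)$ bits determine $g$. The subspaces cost nothing to describe, because one choice serves most of the list.

\paragraph{Comparison with the original proof.}
The only earlier proof we know is that of~\cite{HR15}, which is also an encoding argument. It moves the center of the ball to a codeword and passes to $\{-1,0,1\}$-valued differences. It bounds their spectral norm by Parseval's theorem and the Cauchy--Schwarz inequality, and approximates them by sampling characters, following Bruck and Smolensky~\cite{BS92} and using the Chernoff--Hoeffding bound. It then rounds the approximation and removes the remaining errors with the uncertainty principle. None of these steps is needed here. We recover the coefficients exactly, so there is no norm to estimate and nothing to round or correct, and we work directly around $f$. In exchange, we use the group structure of $\F_2^n$, on which the original argument does not rely.

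\paragraph{Related techniques.}
The ingredients of our proof are known. Hashing the Fourier spectrum by a random subspace appears in the work of Feldman, Gopalan, Khot, and Ponnuswami~\cite{FGKP06} and in~\cite{GOSSW11}, and subspace hashing underlies algorithms for the sparse Walsh--Hadamard transform~\cite{SHV13,CI16,AZKK19}. Taking a median over independent hashes is the idea of the Count-Sketch of Charikar, Chen, and Farach-Colton~\cite{CCF02}; see~\cite{HIKP12} for its use on Fourier coefficients. Kaufman, Lovett, and Porat~\cite{KLP12} used majority votes to count Reed--Muller codewords. Our counting step is closest to that of Rao and Sprumont~\cite{RS22}, who bound the weight distribution of a transitive linear code by looking at coordinates that determine the codeword. What we add is the observation that these ideas combine to prove Theorem~\ref{thm:main}. This reverses the direction taken in~\cite{HR15}: we derive the list-decoding bound from a recovery procedure.

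\section{Preliminaries}

By a \emph{Boolean} function we mean one with values in $\{0,1\}$. For two functions on the same finite domain, $\dist(f,g)$ counts the points at which they differ. Expectations over a variable $y\in\F_2^r$ are with respect to the uniform distribution. We use two facts about characters: $\chi_\alpha\cdot\chi_\beta=\chi_{\alpha+\beta}$, and $\chi_\gamma$ has mean zero whenever $\gamma\ne0$.

\subsection*{Random Affine Maps}

A \emph{random affine map} $T:\F_2^r\to\F_2^n$ is given by $T(y)=Ay+b$, where $A\in\F_2^{n\times r}$ and $b\in\F_2^n$ are uniform and independent. It need not be injective, and $r$ may exceed $n$. For each fixed $y$, the point $T(y)$ is uniform in $\F_2^n$. For each fixed nonzero $\gamma\in\F_2^n$, the vector $A^{\top}\gamma$ is uniform in $\F_2^r$.

\section{The List-Decoding Size of Fourier-Sparse Boolean Functions}

Let $\calL$ be the set of $k$-Fourier-sparse Boolean functions within distance $d=\delta\cdot2^n$ of $f$. We may assume that $f$ is Boolean, since replacing its other values by $0$ can only enlarge $\calL$. Let $K=2^r$ satisfy $32k\le K<64k$, and put $s=32\delta K$.

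Call an affine map $T:\F_2^r\to\F_2^n$ \emph{good} for a pair $(g,\alpha)\in\calL\times\F_2^n$ if
\[
\text{(a)}\quad \E_y\big[g(T(y))\cdot\chi_\alpha(T(y))\big]=\hat g(\alpha)
\qquad\text{and}\qquad
\text{(b)}\quad \dist(g\circ T,f\circ T)\le s .
\]

\begin{lemma}\label{lem:good}
For each pair $(g,\alpha)$, a random affine map is good with probability at least $15/16$.
\end{lemma}

\begin{proof}
The function $g\cdot\chi_\alpha$ is the constant $\hat g(\alpha)$ plus a linear combination of at most $k$ characters $\chi_\gamma$ with $\gamma\ne0$. For each of them, $\chi_\gamma(T(y))=\chi_\gamma(b)\cdot\chi_{A^{\top}\gamma}(y)$ has mean zero over $y$ unless $A^{\top}\gamma=0$, an event of probability $1/K$. Hence (a) fails with probability at most $k/K\le1/32$.

Each $T(y)$ is uniform, so the expectation of $\dist(g\circ T,f\circ T)$ is at most $\delta K$. By Markov's inequality, (b) fails with probability at most $1/32$.
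\end{proof}

We can now prove the main theorem, which we recall for convenience.

\begin{thmmain}
Let $f:\F_2^n\to\R$ and $d\ge0$. At most $2^{O(ndk\log k/2^n)}$ Boolean functions are $k$-Fourier-sparse and lie within distance $d$ of $f$.
\end{thmmain}

\begin{proof}
Pick $m=n+2$ independent random affine maps $T_1,\ldots,T_m$. Call $g\in\calL$ \emph{recoverable} if, for every $\alpha$, more than half of them are good for $(g,\alpha)$. By Lemma~\ref{lem:good} and a union bound over $\alpha$ and over the sets of at least $m/2$ indices, a fixed $g$ fails to be recoverable with probability at most
\[
2^n\cdot2^m\cdot16^{-m/2}=1/4 .
\]
We can therefore fix the maps so that at least $\frac34|\calL|$ functions are recoverable.

Encode a recoverable $g$ by $(w_1,\ldots,w_m)$, where $w_i=g\circ T_i$ if $T_i$ satisfies (b), and $w_i=f\circ T_i$ otherwise. (Condition (b) does not involve $\alpha$.) The encoding determines $g$, because for every $\alpha$, more than half of the $m$ numbers
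\[
\E_y\big[w_i(y)\cdot\chi_\alpha(T_i(y))\big],\qquad i=1,\ldots,m,
\]
equal $\hat g(\alpha)$. Each $w_i$ differs from the fixed Boolean function $f\circ T_i$ in at most $s$ of its $K$ values, so there are at most $B=\sum_{j\le s}\binom Kj$ possibilities for it. Thus $|\calL|\le\frac43B^{n+2}$. If $B=1$ this forces $|\calL|\le1$, and otherwise $\frac43\le B$. In either case,
\begin{equation}\label{eq:ball}
|\calL|\le B^{n+3}.
\end{equation}
Finally, $B\le(K+1)^s=2^{O(\delta k\log k)}$, which gives the theorem.
\end{proof}

\subsection{A Sharper Bound for Large Distances}

It remains to estimate $B$ more carefully.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Since $0<\delta\le1$, we have $\delta^{j-s}\ge1$ for all $j\le s$. Hence
\[
B\le\sum_{j=0}^K\binom Kj\delta^{j-s}=\delta^{-s}(1+\delta)^K\le\big(e/\delta^{32}\big)^{\delta K}=2^{O(k\delta\log(2/\delta))},
\]
and the theorem follows from~\eqref{eq:ball}.
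\end{proof}

We close by noting that Booleanity served only to count the possible $w_i$. For functions with values in any fixed set of $q\ge2$ real numbers, we may assume that $f$ takes values in that set too. The same proof then gives~\eqref{eq:ball} with $B=\sum_{j\le s}\binom Kj(q-1)^j$, regardless of the magnitudes of the values or the gaps between them.

\begin{thebibliography}{99}

\bibitem{AZKK19}
A.~Amrollahi, A.~Zandieh, M.~Kapralov, and A.~Krause.
Efficiently learning Fourier sparse set functions.
In \emph{NeurIPS}, 2019.

\bibitem{BS92}
J.~Bruck and R.~Smolensky.
Polynomial threshold functions, $AC^0$ functions, and spectral norms.
\emph{SIAM J. Comput.}, 21(1), 1992.

\bibitem{CP11}
E.~J. Cand\`es and Y.~Plan.
A probabilistic and RIPless theory of compressed sensing.
\emph{IEEE Trans. Inform. Theory}, 57(11), 2011.

\bibitem{CCF02}
M.~Charikar, K.~Chen, and M.~Farach-Colton.
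Finding frequent items in data streams.
In \emph{ICALP}, 2002.

\bibitem{CI16}
M.~Cheraghchi and P.~Indyk.
Nearly optimal deterministic algorithm for sparse Walsh--Hadamard transform.
In \emph{SODA}, 2016. arXiv:1504.07648.

\bibitem{FGKP06}
V.~Feldman, P.~Gopalan, S.~Khot, and A.~K. Ponnuswami.
New results for learning noisy parities and halfspaces.
In \emph{FOCS}, 2006.

\bibitem{GL89}
O.~Goldreich and L.~A. Levin.
A hard-core predicate for all one-way functions.
In \emph{STOC}, 1989.

\bibitem{GOSSW11}
P.~Gopalan, R.~O'Donnell, R.~A. Servedio, A.~Shpilka, and K.~Wimmer.
Testing Fourier dimensionality and sparsity.
\emph{SIAM J. Comput.}, 40(4), 2011.

\bibitem{GT13}
T.~Gur and O.~Tamuz.
Testing Booleanity and the uncertainty principle.
\emph{Chicago J. Theor. Comput. Sci.}, 2013. arXiv:1204.0944.

\bibitem{HIKP12}
H.~Hassanieh, P.~Indyk, D.~Katabi, and E.~Price.
Simple and practical algorithm for sparse Fourier transform.
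In \emph{SODA}, 2012.

\bibitem{HR15}
I.~Haviv and O.~Regev.
The list-decoding size of Fourier-sparse Boolean functions.
In \emph{CCC}, 2015. arXiv:1504.01649.

\bibitem{KLP12}
T.~Kaufman, S.~Lovett, and E.~Porat.
Weight distribution and list-decoding size of Reed--Muller codes.
\emph{IEEE Trans. Inform. Theory}, 58(5), 2012.

\bibitem{KM93}
E.~Kushilevitz and Y.~Mansour.
Learning decision trees using the Fourier spectrum.
\emph{SIAM J. Comput.}, 22(6), 1993.

\bibitem{RS22}
A.~Rao and O.~Sprumont.
A criterion for decoding on the binary symmetric channel.
arXiv:2202.00240, 2022.

\bibitem{SHV13}
R.~Scheibler, S.~Haghighatshoar, and M.~Vetterli.
A fast Hadamard transform for signals with sub-linear sparsity in the transform domain.
arXiv:1310.1803, 2013.

\bibitem{Ye26}
Z.~Ye.
Nearly optimal quantum sample complexity of learning Fourier-sparse Boolean functions.
arXiv:2610.17648, 2026.

\end{thebibliography}

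\end{document}
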